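\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\Eb{\mathcal{E}_b}
\def\zero{\mathbf{0}}
\def\reach{\longrightarrow}
\def\cov{\rightsquigarrow}

\begin{document}

\title{\Large\bf A short proof of the cascade criterion for irreducible state-spaces of stochastic reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stochastic reaction network is a Markov chain on a set of copy-number vectors that is usually infinite. Its stationary distributions are carried by its closed communication classes, or irreducible state-spaces. Gupta and Khammash gave a criterion for reading these classes off the leaves of a finite tree of birth-cascades. We give a one-page proof of their theorem. In place of producing molecules level by level along the tree, we use the fact that a nonempty set of nonnegative integer vectors which is closed under sums and under passing to smaller vectors is a face of the orthant. This yields a single lemma, and the theorem follows from one chain of three reachability relations. The original paper gives one hypothesis in two forms and treats them as equivalent. We show that the conclusion can fail under the weaker form. The stronger form, which is the one tested by the original algorithm and the one we use, is necessary for the conclusion.
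\end{abstract}

\section{Introduction}\label{sec:intro}

Genes, transcripts and many proteins are present in a cell in small numbers, and their reactions are therefore commonly modeled by a continuous-time Markov chain. Its state lists the copy-numbers of the species, and each reaction shifts the state by a fixed vector at a state-dependent rate, called its propensity. To study such a chain over long times one needs to know its closed communication classes, which we call \emph{irreducible state-spaces}. These are hard to find when the state-space is infinite, because a reaction is unavailable whenever one of its reactants is in short supply.

Paulev\'e, Craciun and Koeppl \cite[Theorem 3.8]{PCK} characterized the networks for which the whole integer orthant is irreducible. Their argument climbs to large copy-numbers, moves about there, and comes back down along a path found by reversing all the reactions. Gupta and Khammash obtained the climb and the descent from cascades of species, and allowed for conserved species \cite{GK13}. In \cite{GK} they arranged the cascades into a tree, whose nodes pair a set $C$ of states of the \emph{bounded} species with a set $A$ of \emph{free} species. Their main result \cite[Theorem 4.4]{GK} gives conditions under which the irreducible state-spaces correspond exactly to the leaves of this tree. The classification of states has since been studied in other settings \cite{XHW,WKJ}, but we know of no other proof of this theorem.

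The proof in \cite{GK} rests on four lemmas. The first builds reaction sequences along a branch of the tree, stocking enough molecules at each level to pay for the later levels. The second reverses this construction, and the other two remove surplus molecules by controlling the partial sums of reaction sequences. Separate arguments then give the two directions of communication, uniqueness, and completeness of the list.

Our aim is to prove the theorem without the level-by-level construction. Say that a state \emph{covers} another if it can reach it up to a surplus of free molecules. The vectors of free molecules that can be covered from nothing, with the bounded species returning to their initial state, form a set closed under sums and under passing to smaller vectors. Such a set is a face of the orthant. The only thing we then need to check about the tree is that it cannot escape from a closed set built on this face. The resulting Lemma \ref{lem:cover} supplies the climb, the descent and the completeness of the list. Surplus molecules are removed by simply adding reactions together, and a single chain gives both irreducibility and uniqueness.

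We keep the three-stage route and the reversal of reactions from \cite{PCK,GK}. Forward and backward pumping go back at least to Kosaraju's work on vector addition systems \cite{Kosaraju}. Covering is a standard notion for these systems \cite{KM}, and it amounts to reachability when molecules may be lost at any time \cite{BM}. Locating the closed classes of a lossy system through a finite set that every state can reach is also a known device (see \cite{ABM}), and Leroux \cite[Section 6]{Leroux} proves a related quantitative result on bottom configurations of Petri nets. Our proof does not invoke any result from these works.

Section \ref{sec:prelim} describes the model, and Section \ref{sec:main} defines the cascade trees and states the theorem. There we also explain a correction that the wording of one hypothesis in \cite{GK} requires. Section \ref{sec:examples} gives the example that forces this correction, and Section \ref{sec:conclusion} concludes. The theorem is proved in the Appendix.

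\section*{Notation}

We write $\N_0$ for the nonnegative integers, $\zero$ for a zero vector and $e_i$ for the $i$-th standard basis vector. Vectors are compared componentwise, and $\subset$ allows equality. For a subset $A$ of a finite index set $\F$, we identify $\N_0^A$ with the \emph{face} of $\N_0^\F$ formed by the vectors that vanish outside $A$. Our $C\times\N_0^A$ is thus the set written in \cite{GK} as $C\times\N_0^{|A|}\times\{\zero\}$ after a relabeling of the species.

\section{Preliminaries}\label{sec:prelim}

\subsection{The network}

Consider a network with $K$ reactions, $d_b$ bounded species, and free species indexed by $\F=\{1,\dots,d_f\}$. A state is a pair $(z,x)$, where $z$ counts the bounded molecules and $x$ the free ones. Reaction $k$ has reactant vector $(\bar\nu_k,\tilde\nu_k)$ and product vector $(\bar\rho_k,\tilde\rho_k)$, split in the same way, and it has propensity $\lambda_k$.

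\begin{assumption}\label{assump}
The dynamics evolves in $\Eb\times\N_0^\F$, where $\Eb\subset\N_0^{d_b}$ is finite. On this state-space, $\lambda_k(z,x)>0$ exactly when $z\geq\bar\nu_k$ and $x\geq\tilde\nu_k$.
\end{assumption}

This is the setting of \cite[Theorem 4.4]{GK}. That theorem also includes a rank condition \cite[Assumption 3.1]{GK}, which serves to bring the state-space into product form and which we do not need.

\subsection{Moves and reachability}

For each reaction $k$ and each $z\in\Eb$ with $z\geq\bar\nu_k$, we record the \emph{move}
\[
(z,\tilde\nu_k)\mapsto(z-\bar\nu_k+\bar\rho_k,\tilde\rho_k).
\]
More generally, a \emph{system} is a state-space $Q\times\N_0^\F$, with $Q$ and $\F$ finite, together with finitely many moves $(z,\nu)\mapsto(z',\rho)$ between its states. Such a move allows a \emph{transition} from $(z,\nu+w)$ to $(z',\rho+w)$ for every $w\in\N_0^\F$. By Assumption \ref{assump}, the transitions of the network's system are precisely the reaction firings that have positive propensity.

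We write $u\reach v$ if a finite, possibly empty, sequence of transitions leads from $u$ to $v$. By definition this relation is transitive and \emph{additive}:
\[
(z,x)\reach(z',x')\quad\textnormal{implies}\quad(z,x+w)\reach(z',x'+w)\quad\textnormal{for all }w\in\N_0^\F.
\]
A set of states is \emph{closed} if no transition leaves it. An \emph{irreducible state-space} is a nonempty closed set whose states all reach one another. Two irreducible state-spaces that intersect are equal.

\section{Cascade trees and irreducible state-spaces}\label{sec:main}

\subsection{Birth and death cascades}

We recall the constructions of \cite[Section 4.4]{GK}, which make sense for any system. For $A\subset\F$, let $\G(A)$ be the directed graph on $Q$ with an edge from $z$ to $z'$ for each move $(z,\nu)\mapsto(z',\rho)$ having $\nu\in\N_0^A$. A \emph{closed class} of this graph is a strongly connected component that no edge leaves. Since $Q$ is finite, every vertex has a path to a closed class.

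The roots of the \emph{Birth-Cascade Tree} (BCT) are the pairs $(C,\emptyset)$ with $C$ a closed class of $\G(\emptyset)$. For a node $(C,A)$ let
\[
\mathbb{B}(C,A)=\{i\in\F\setminus A:\ \rho_i>0\textnormal{ for some move }(z,\nu)\mapsto(z',\rho)\textnormal{ with }(z,\nu)\in C\times\N_0^A\}.
\]
If this set is empty, the node is a \emph{leaf}. Otherwise its children are the pairs $(C',A')$, where $A'=A\cup\mathbb{B}(C,A)$ and $C'$ is a closed class of $\G(A')$ that can be reached from $C$ in this graph. As $A$ grows strictly, every branch ends in a leaf. A leaf $(C,A)$ is \emph{minimal} if no other leaf $(C',A')$ satisfies $C'\subset C$ and $A'\subset A$.

For a leaf $(C,A)$ the set $C\times\N_0^A$ is closed, since no edge of $\G(A)$ leaves $C$ and $\mathbb{B}(C,A)=\emptyset$. Reversing every move that starts in this set therefore gives a system on $C\times\N_0^A$, which we call the \emph{inverse system} of the leaf. It is the inverse network of \cite{GK} with the bounded species confined to $C$, so a reversed reaction that would lead out of $C$ gives no move. For $u,v\in C\times\N_0^A$, the state $v$ reaches $u$ in the inverse system exactly when $u\reach v$. The BCT of the inverse system is the \emph{Death-Cascade Tree} (DCT) of the leaf.

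\begin{definition}\label{defn}
A leaf $(C,A)$ of the network's BCT is \emph{death-exhaustive} if the only leaf of its DCT is $(C,A)$. A free species $i$ is \emph{singularly-degradable w.r.t.\ $A$} if
\begin{align}\label{sd}
-e_i=\sum_k n_k(\tilde\rho_k-\tilde\nu_k)\qquad\textnormal{for some }n_k\in\N_0,
\end{align}
where the sum runs over the reactions with $\bar\nu_k=\bar\rho_k=\zero$ and $\tilde\rho_k\in\N_0^A$.
\end{definition}

\subsection{The main result}

\begin{theorem}[Gupta and Khammash]\label{main}
Let the network satisfy Assumption \ref{assump}, and let $\mathbb{L}$ be the set of leaves of its BCT.
\begin{itemize}
\item[(A)] Let $(C,A)\in\mathbb{L}$ be minimal and death-exhaustive, with every species in $A$ singularly-degradable w.r.t.\ $A$. Then $C\times\N_0^A$ is an irreducible state-space. If the species in $\F\setminus A$ are singularly-degradable w.r.t.\ $A$ as well, then no other irreducible state-space meets $C\times\N_0^\F$.
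\item[(B)] Let every $(C,A)\in\mathbb{L}$ be minimal and death-exhaustive, with every species in $\F$ singularly-degradable w.r.t.\ $A$. Then the irreducible state-spaces are exactly the sets $C\times\N_0^A$ for $(C,A)\in\mathbb{L}$.
\end{itemize}
\end{theorem}
\begin{proof}
See the Appendix.
\end{proof}

One hypothesis needs comment. In \cite{GK} the term death-exhaustive is introduced through the requirement that
\begin{align}\label{weak}
\textnormal{some leaf $(C',A')$ of the DCT has $A'=A$.}
\end{align}
It is asserted immediately afterwards that $(C,A)$ is then the only leaf of the DCT, and this last property is what \cite[Algorithm 2]{GK} tests. The two forms are not equivalent, and Section \ref{sec:examples} shows that the theorem is false if only \eqref{weak} is assumed. We have therefore adopted the second form. By the next proposition, this choice excludes no case in which the conclusion of the theorem holds.

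\begin{proposition}\label{necessary}
If $(C,A)\in\mathbb{L}$ and $C\times\N_0^A$ is an irreducible state-space, then $(C,A)$ is death-exhaustive in the sense of Definition \ref{defn}.
\end{proposition}
\begin{proof}
The states of $C\times\N_0^A$ reach one another in the inverse system too. A leaf $(C',A')$ of the DCT gives a nonempty closed set $C'\times\N_0^{A'}$ of that system, which must then be all of $C\times\N_0^A$.
\end{proof}

\section{Examples}\label{sec:examples}

Take a single gene with two forms $\mathbf{G}_0$ and $\mathbf{G}_1$, one free species $\mathbf{X}$, and the mass-action reactions
\[
\mathbf{G}_0\reach\mathbf{G}_1+\mathbf{X},\qquad
\mathbf{G}_1\reach\mathbf{G}_0+\mathbf{X},\qquad
\mathbf{G}_0+\mathbf{X}\reach\mathbf{G}_0,\qquad
2\mathbf{X}\reach\mathbf{X}.
\]
Here $\F=\{1\}$ and $\Eb=\{g_0,g_1\}$, where $g_0=(1,0)$ and $g_1=(0,1)$. Assumption \ref{assump} holds. So does the rank condition of \cite{GK}, because the stoichiometry matrix has rank $2$ while its bounded and free parts each have rank $1$. The BCT has one root $(\Eb,\emptyset)$, whose child $(\Eb,\F)$ is the only leaf and hence is minimal. The last reaction makes $\mathbf{X}$ singularly-degradable w.r.t.\ $\F$.

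The only reversed reaction that needs no molecule of $\mathbf{X}$ is $\mathbf{G}_0\reach\mathbf{G}_0+\mathbf{X}$. So the DCT has the two roots $(\{g_0\},\emptyset)$ and $(\{g_1\},\emptyset)$. The first has the leaf $(\Eb,\F)$ as its child, and thus \eqref{weak} holds. The second root is itself a leaf. Every reaction of the network leaves behind a molecule of $\mathbf{X}$ or of $\mathbf{G}_0$, so the state $(g_1,0)$ cannot be reached from any other state. Hence $\Eb\times\N_0$ is not irreducible, and \eqref{weak} does not suffice for Theorem \ref{main}.

Now add the reaction $\mathbf{X}\reach\emptyset$. The BCT is unchanged, but both roots of the DCT have the child $(\Eb,\F)$. Theorem \ref{main} applies and shows that $\Eb\times\N_0$ is irreducible.

\section{Conclusion}\label{sec:conclusion}

Our proof gives each hypothesis of the cascade criterion a single task. Minimality lets the dynamics climb above any state of $C\times\N_0^A$. Death-exhaustiveness lets it arrive at any such state from one with many molecules. Singular degradability joins the two paths by discarding the surplus. The first two facts are the same lemma, applied to a system and to its inverse, and this lemma uses nothing about the dynamics except additivity and the finiteness of the bounded state-space. The levels of the cascade are needed to compute the leaves, but no reaction sequence has to be constructed along them.

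\appendix
\setcounter{section}{1}
\setcounter{theorem}{0}
\setcounter{equation}{0}
\section*{Appendix: Proof of Theorem \ref{main}}

In any system, say that $u$ \emph{covers} $(z,x)$, and write $u\cov(z,x)$, if $u\reach(z,x+w)$ for some $w\in\N_0^\F$. This relation contains $\reach$ and is additive. It is also transitive, since $u\reach(z,x+w)$ and $(z,x)\reach(z',x'+w')$ give $u\reach(z',x'+w'+w)$.

\begin{lemma}\label{lem:cover}
For every state $u$ of a system, there is a leaf $(C,A)$ of its BCT such that $u$ covers all the states of $C\times\N_0^A$.
\end{lemma}

\begin{proof}
For a state $v$ let $Z(v)=\{z\in Q: v\cov(z,\zero)\}$, a nonempty finite set. Choose $z_0\in Z(u)$ for which $Z:=Z(z_0,\zero)$ has the fewest elements, and note that $z_0\in Z$. For $z\in Z$, transitivity gives $z\in Z(u)$ and $Z(z,\zero)\subset Z$, so $Z(z,\zero)=Z$. By additivity,
\begin{align}\label{across}
(z,x)\cov(z',x)\qquad\textnormal{for all }z,z'\in Z\textnormal{ and }x\in\N_0^\F.
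\end{align}
Let $P=\{x\in\N_0^\F:(z_0,\zero)\cov(z_0,x)\}$. This set contains $\zero$ and is closed under passing to smaller vectors. It is closed under sums, because $x,x'\in P$ gives $(z_0,\zero)\cov(z_0,x)\cov(z_0,x+x')$. Hence $P=\N_0^I$ with $I=\{i:e_i\in P\}$. Every state covered by $(z_0,\zero)$ has its first component in $Z$, so by \eqref{across} these states form exactly the set $Z\times\N_0^I$. By transitivity this set is closed and $u$ covers all of it.

It remains to find a leaf $(C,A)$ with $C\subset Z$ and $A\subset I$. Every move that starts in $Z\times\N_0^I$ ends there. So for $A\subset I$ no edge of $\G(A)$ leaves $Z$, and $\mathbb{B}(C,A)\subset I$ whenever $C\subset Z$. Consequently some root satisfies the two inclusions, and they pass from a node to its children. Any branch from this root ends in the required leaf.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
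Let $(C,A)$ be as in part (A), and let $J\supset A$ be the set of species that are singularly-degradable w.r.t.\ $A$. For $i\in J$ take the numbers $n_k$ from \eqref{sd} and put $r_i=\sum_k n_k\tilde\rho_k\in\N_0^A$, so that $\sum_k n_k\tilde\nu_k=r_i+e_i$. For any $z$, the state $(z,r_i+e_i)$ holds the reactants for all these firings at once, and performing them gives $(z,r_i+e_i)\reach(z,r_i)$. Set $r=\sum_{i\in J}r_i\in\N_0^A$. Removing one molecule at a time, we obtain by additivity
\begin{align}\label{down}
(z,x+w)\reach(z,x)\qquad\textnormal{for all }z\in\Eb,\ x\geq r\textnormal{ and }w\in\N_0^J.
\end{align}

Now take any $(z,y)\in C\times\N_0^J$ and any $v\in C\times\N_0^A$. Apply Lemma \ref{lem:cover} to $v$ in the inverse system. The only leaf there is $(C,A)$, so $v$ covers $(z,r)$ in that system. This means that $(z,x)\reach v$ for some $x\in\N_0^A$ with $x\geq r$.

Next apply Lemma \ref{lem:cover} to $(z,\zero)$ in the network itself. Since $C\times\N_0^A$ is closed, it contains every state covered by $(z,\zero)$, and so by minimality the leaf provided by the lemma is $(C,A)$. Hence $(z,\zero)\reach(z,x+w)$ for some $w\in\N_0^A$. Together with additivity and \eqref{down}, this gives
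\begin{align}\label{chain}
(z,y)\reach(z,x+w+y)\reach(z,x)\reach v.
\end{align}
As $A\subset J$, the chain \eqref{chain} shows that the closed set $C\times\N_0^A$ is irreducible. If $J=\F$, it also shows that every irreducible state-space meeting $C\times\N_0^\F$ contains $v$, and so equals $C\times\N_0^A$. This proves (A).

For (B), each of the listed sets is an irreducible state-space by (A). Conversely, let $\mathcal{E}$ be an irreducible state-space. By Lemma \ref{lem:cover}, a state of $\mathcal{E}$ reaches $C\times\N_0^\F$ for some leaf $(C,A)$. Being closed, $\mathcal{E}$ meets this set, and (A) gives $\mathcal{E}=C\times\N_0^A$.
\end{proof}

\end{document}
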